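\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\Rel}{\mathrm{Rel}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Resolutions over determinantal rings]{Resolutions over determinantal rings of $2\times e$ matrices of linear forms}
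\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02, 13C40, 13P10, 16S37}
\keywords{Koszul algebra, determinantal ring, Poincar\'e series, Gr\"obner basis, linearity defect, Backelin-Roos property}

\begin{document}

\begin{abstract}
Let $R$ be the ring defined by the $2$-minors of a $2\times e$ matrix of linear forms over an arbitrary field $k$. From the Kronecker-Weierstrass invariants of the matrix we compute all graded Betti numbers of $k$ over $R$ and the least degree of a Gr\"obner basis of the ideal of minors. In particular, $R$ is Koszul exactly when it is G-quadratic. This strengthens a theorem of Nguyen, Thieu and Vu. As an application, for matrices with one scroll block we decide when the Koszul ring $R$ is absolutely Koszul and when it has the Backelin-Roos property. The two conditions differ, which answers a question raised by Conca, Iyengar, Nguyen and R\"omer.
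\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, $R$ a commutative standard graded $k$-algebra and $L$ a finitely generated graded $R$-module. We write $H_L(s)$ for the Hilbert series of $L$, and put
\[
P^R_L(s,t)=\sum_{i,j}\dim_k\Tor^R_i(L,k)_j\,s^jt^i,\qquad
t^R_i(L)=\sup\{j:\Tor^R_i(L,k)_j\ne0\}.
\]
The ring $R$ is {\em Koszul} if $t^R_i(k)\le i$ for all $i$. It is {\em G-quadratic} if its defining ideal has a Gr\"obner basis of quadrics in suitable coordinates. The second property implies the first, but not conversely \cite{ERT}.

Our subject is the ring $R=S/I_2(X)$, where $X$ is a $2\times e$ matrix of linear forms, $S$ is the polynomial ring generated by its entries, and $I_2(X)\ne0$. Let $m_1,\dots,m_c$ be the lengths of the nilpotent blocks and $n_1\le\dots\le n_d$ the lengths of the scroll blocks in a Kronecker-Weierstrass normal form of $X$. Put $m=\max_i m_i$ and $n=n_1$. Chun \cite{Ch} computed the Hilbert series of $R$. Its resolution over $S$ was studied by Catalano-Johnson \cite{Ca} and by Zaare-Nahandi and Zaare-Nahandi \cite{ZZ}. The latter also gave a Gr\"obner basis, which consists of the minors when $c=0$. For scrolls, the resolution of $k$ is studied in \cite{MS}.

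The closest earlier result is due to Nguyen, Thieu and Vu \cite[Theorem 1.1]{NTV}: if $k$ is algebraically closed of characteristic $0$, then $R$ is Koszul if and only if $m\le2n$. They construct a Koszul filtration when $m\le 2n$, and a non-linear third syzygy of $k$ otherwise. We determine all the Betti numbers of $k$, for all $m$ and $n$ and over every field.

For $\mu\ge1$, let $\Bc(\mu)$ be the finite set of sequences $\beta=(j_1\ge\dots\ge j_q)$ in $\{1,\dots,d\}$ such that
\[
n_{j_1}+\dots+n_{j_{q-1}}<\mu\le n_{j_1}+\dots+n_{j_q}.
\]
For such $\beta$, put $|\beta|=q$, $a_\beta=n_{j_1}+\dots+n_{j_q}-\mu$ and
\[
H_\beta(s)=\frac{a_\beta+1}{(1-s)^{j_q}}+\frac{(n_1+n_2+\dots+n_{j_q})\,s}{(1-s)^{j_q+1}}.
\]
Finally let $\kappa=\max\{2,\lceil m/n\rceil\}$. If $c=0$ or $d=0$, we put $\kappa=2$ and regard $m\le 2n$ as true. Our main result is the following.

\begin{thm}\label{main}
Let $k$ be any field and $R=S/I_2(X)$ as above.
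\begin{enumerate}
\item The Poincar\'e series of $k$ is given by
\[
\frac1{P^R_k(s,t)}=H_R(-st)-\sum_{i=1}^c\ \sum_{\substack{\beta\in\Bc(m_i)\\ |\beta|\ge3}}
s^{|\beta|+1}\bigl(t^3+(-t)^{|\beta|+1}\bigr)H_\beta(-st).
\]
\item For every $i\ge0$ we have $t^R_i(k)=i+(\kappa-2)\lfloor i/3\rfloor$.
\item Over all coordinates and monomial orders, the least possible maximal degree of a Gr\"obner basis of $I_2(X)$ is $\lceil\kappa/2\rceil+1$.
\end{enumerate}
In particular, $R$ is Koszul if and only if it is G-quadratic, if and only if $m\le2n$.
\end{thm}

The series $H_R$ is recalled in Remark \ref{rem_Hilbert}. The proof presents $R$ as an idealization, and reduces the resolution of $k$ to that of a divisorial ideal on a scroll.

It is natural to ask whether the condition $m\le2n$ controls the resolutions of all $R$-modules. A Koszul algebra is {\em absolutely Koszul} if every finitely generated graded module has finite linearity defect. It has the {\em Backelin-Roos property} if it is the image of a standard graded complete intersection under a Golod map. Herzog and Iyengar \cite{HI} proved that the Backelin-Roos property implies absolute Koszulness. Conca, Iyengar, Nguyen and R\"omer \cite[Introduction]{CINR} raised the question whether this implication is strict, and it is still recorded as open in \cite[Section 3]{AJK}. Two new thresholds govern these properties.

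\begin{thm}\label{main_abs}
Assume that $d\ge1$, $n\ge2$ and $m\le2n$, and put
\[
\epsilon=\sum_{i=1}^c\max\{0,\,2m_i-3n-2\}.
\]
\begin{enumerate}
\item If $R$ has the Backelin-Roos property, then $\epsilon=0$.
\item If $R$ is absolutely Koszul, then $\epsilon\le n-2$.
\end{enumerate}
If $X$ has exactly one scroll block, then the converses of {\rm(i)} and {\rm(ii)} hold.
\end{thm}

Thus a nilpotent block of length $6$ and a scroll block of length $3$ define an absolutely Koszul algebra without the Backelin-Roos property, over any field. Adding a second nilpotent block of length $6$ gives a Koszul algebra which is not absolutely Koszul. For $d\ge2$ we prove only the necessary conditions; see Remark \ref{rem_open}.

Section \ref{background} fixes the normal form and lists the results we quote. The Gr\"obner basis is constructed in Section \ref{sect_GB}, and the proof of Theorem \ref{main} is completed in Section \ref{sect_Poincare}. Section \ref{sect_application} contains the proof of Theorem \ref{main_abs}.

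\section{Background}\label{background}

\subsection{Kronecker-Weierstrass normal forms}
A {\em block of length $p$} is a matrix
\[
\begin{pmatrix}u_0&u_1&\cdots&u_{p-1}\\ u_1&u_2&\cdots&u_p\end{pmatrix}
\]
of one of the following types, where every $u_r$ not otherwise specified is a variable.
\begin{itemize}
\item {\em Nilpotent}: $u_0=u_p=0$.
\item {\em Infinite}: $u_0=0$.
\item {\em Scroll}: no condition.
\item {\em Companion}: $u_p=\sum_{r<p}c_ru_r$ with $c_r\in k$. Its polynomial is $\chi=v^p-\sum_{r<p}c_rv^r$.
\end{itemize}
Kronecker's theorem holds over every field; see \cite[Chapter XII]{Ga} and \cite{Di}. After column operations and a linear change of variables, $X$ is a concatenation of blocks in disjoint sets of variables. We arrange the types from left to right in the order listed. Infinite blocks and scroll blocks are each sorted by increasing length. By the rational canonical form, we may assume that the polynomial of each companion block divides that of the preceding one. Zero columns are discarded, so $m_i\ge2$.

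Infinite and companion blocks are called {\em regular}. They play the role of the Jordan blocks of \cite{NTV}. The variable $u_0$ of a scroll or companion block is called {\em initial}. The variable $u_p$ of a scroll or infinite block is called {\em final}. We denote the variables of the nilpotent blocks by $x_{i,r}$ ($0<r<m_i$), and those of the scroll blocks by $y_{j,r}$ ($0\le r\le n_j$).

The ring $R$ is multigraded by the degrees in the different blocks. Hence the determinantal ring of any subset of the blocks is an algebra retract of $R$.

\subsection{Poincar\'e series and regularity}
Let $\reg_RL=\sup_i\{t^R_i(L)-i\}$. We write $\reg L$ for the regularity over a standard graded polynomial ring over which $L$ is finite. It does not depend on the choice of that ring.

\begin{lem}\label{lem_known}
Let $A$ be a standard graded $k$-algebra.
\begin{enumerate}
\item {\rm(Herzog \cite{He})} If $A\to B$ is an algebra retraction and $L$ is a finitely generated graded $B$-module, then $P^A_L=P^A_BP^B_L$.
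\item {\rm(Gulliksen \cite{Gu})} If $M$ is a finitely generated $A$-module generated in degree $1$, then $P^{A\ltimes M}_k=P^A_k/(1-tP^A_M)$.
\item {\rm(\cite{ERT})} If the ideal defining $A$ has a Gr\"obner basis in degrees at most $\delta+1$, where $\delta\ge1$, then $t^A_i(k)\le\delta(i-1)+1$ for $i\ge1$.
\item {\rm(\cite{AE})} If $A$ is Koszul, then $\reg_AL\le\reg L$. In particular $L_{\ge j}$ has a linear resolution over $A$ for $j\gg0$.
\end{enumerate}
\end{lem}

If $A$ is Koszul, then $P^A_k=1/H_A(-st)$. If moreover $L$ is generated in degree $q$, has a linear resolution and has Hilbert series $s^qH(s)$, then
\begin{equation}\label{eq_linear}
P^A_L=s^qH(-st)\,P^A_k.
\end{equation}

\subsection{Koszul duality}
The following facts are needed only in Section \ref{sect_application}. Our reference for (K2) and (K3) is \cite[Chapters 1 and 2]{PP}. Let $R$ be a commutative Koszul algebra and $E=R^!=\Ext_R(k,k)$. Ext modules are graded by cohomological degree, and $[\ ,\ ]$ is the graded commutator.

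\smallskip
(K1) The algebra $E$ is a cocommutative Hopf algebra generated by primitive elements of degree $1$, and $E\cong E^{\mathrm{op}}$. It is free on both sides over every graded Hopf subalgebra \cite{MM}.

(K2) For a graded right $E$-module $D$, the space $\Tor^E_i(D,k)$ is the homology of the Koszul complex $D\otimes R^*$ at $D\otimes R_i^*$. If $Q$ is Koszul and $L$ is a graded $Q$-module, the homology of $Q^!\otimes L^*$ at $Q^!_p\otimes L_i^*$ is dual to $\Tor^Q_p(L,k)_{p+i}$. Hence for a graded map $Q\to R$,
\[
\Tor^E_i(Q^!,k)_{p+i}\cong\Tor^Q_p(R,k)_{p+i}^*.
\]

(K3) If $L$ has a linear presentation, its quadratic dual is a direct summand of the $E$-module $\Ext_R(L,k)$. The two coincide if $L$ has a linear resolution. Up to a shift, every $E$-module with a finite linear presentation is such a quadratic dual.

(K4) The {\em linearity defect} $\ld_RL$ is the supremum of the homological degrees in which the linear part of the minimal resolution of $L$ has nonzero homology. This linear part is dual to the Koszul complex of the $E$-module $\Ext_R(L,k)$. Hence $\ld_RL=\reg_E\Ext_R(L,k)$; see \cite{HI}.

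(K5) A surjection $Q\to R$ of standard graded algebras with $Q_1=R_1$ is Golod if and only if $Q$ is Koszul and $\reg_QR\le1$ \cite[Remark 3.1]{CINR}.

\section{Gr\"obner bases}\label{sect_GB}

\subsection{Matrices without nilpotent blocks}
For Jordan blocks, a version of the next lemma is \cite[Proposition 3.1]{ZZ}. We need it over an arbitrary field, together with the standard monomials. Put $\bn=(n_1,\dots,n_d)$.

\begin{lem}\label{lem_GB}
Assume that $c=0$, and order the variables increasingly from left to right. The minors of $X$ form a Gr\"obner basis for the degree revlex order. The standard monomials are the products of variables $u^{(1)}\le\dots\le u^{(q)}$ such that
\begin{equation}\label{eq_standard}
\text{for all $h<h'$, either $u^{(h)}$ is initial or $u^{(h')}$ is final.}
\end{equation}
\end{lem}

\begin{proof}
Let $u\le u'$ be variables with $u$ not initial and $u'$ not final. Within their blocks, let $u^-$ be the entry preceding $u$ and $u'^+$ the entry following $u'$. Since $u^-$ is zero or a variable smaller than $u$, the minor $uu'-u^-u'^+$ has leading term $uu'$. It remains to show that the monomials satisfying \eqref{eq_standard} are linearly independent in $R$. We may fix their multidegree.

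Suppose first that it involves no infinite block. Take a variable $\tau_b$ for each scroll or companion block $b$, and consider the ring $k[v,\tau_b]$ modulo the elements $\chi_b\tau_b$ for the companion blocks. Send the variable $u_r$ of $b$ to $v^r\tau_b$, and the variables of infinite blocks to $0$. The second row of $X$ becomes $v$ times the first, so this map factors through $R$.

If the multidegree $\alpha$ involves only scroll blocks, a monomial \eqref{eq_standard} consists of initial variables, then one arbitrary variable, then final variables. These monomials map bijectively to the $v^h\tau^\alpha$ with $0\le h\le\alpha\cdot\bn$. If the multidegree involves companion blocks, let $b$ be the last of them and $p$ its length. All factors except the largest are then initial. The monomials map to the basis $1,v,\dots,v^{p-1}$ of the corresponding component $k[v]/(\chi_b)$.

If an infinite block is involved, all factors except the smallest are final, so no companion block occurs. For each scroll or infinite block $b$ of length $p$, send $u_r$ to $v^{p-r}\tau_b$, and impose $v^p\tau_b=0$ if $b$ is infinite. Send the variables of companion blocks to $0$. The previous argument applies, with the first infinite block involved in place of the last companion block.
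\end{proof}

The ordering of the scroll blocks by length was not used in this proof.

\subsection{Matrices with nilpotent blocks}
For $a\in\Z$, put
\[
K_a=\bigoplus_{\alpha\in\N^d}\ \bigoplus_{0\le h\le\alpha\cdot\bn+a}k\,v^h\tau^\alpha,\qquad\deg v^h\tau^\alpha=|\alpha|.
\]
By the proof of Lemma \ref{lem_GB}, $B=K_0$ is the determinantal ring of the scroll blocks, with $y_{j,r}=v^r\tau_j$. Each $K_a$ is a graded $B$-module. For $\mu\ge1$, define $M(\mu)=K_\mu/(B+v^\mu B)$. It has as a basis the $v^h\tau^\alpha$ with $\alpha\cdot\bn<h<\mu$. Since $B\cap v^\mu B=v^\mu K_{-\mu}$, there is an exact sequence
\begin{equation}\label{eq_four}
0\to K_{-\mu}\to B^2\xrightarrow{(1,\,v^\mu)}K_\mu\to M(\mu)\to0.
\end{equation}

Let $A$ be the determinantal ring of the blocks which are not nilpotent. It is Koszul by Lemma \ref{lem_GB}, and $B$ is a retract of it. The first half of the next proof is the argument of \cite[Lemma 4.2]{NTV}.

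\begin{lem}\label{lem_idealization}
We have $R=A\ltimes M$, where $M=\bigoplus_iM(m_i)(-1)$ and $A$ acts through $B$. The variable $x_{i,r}$ corresponds to $v^r\in M(m_i)$.
\end{lem}

\begin{proof}
Let $x_0=0,x_1,\dots,x_\mu=0$ be the entries of a nilpotent block. Let $Z$ be the span of the variables of a nilpotent or regular block with entries $u_h$. In $R$ we have $x_{r+1}u_h=x_ru_{h+1}$. For a nilpotent or companion block, the first row spans $Z$, so $x_{r+1}Z\subseteq x_rZ$. For an infinite block, the second row spans $Z$, so $x_rZ\subseteq x_{r+1}Z$. In both cases $x_rZ=0$ for all $r$.

Hence the ideal generated by the $x_{i,r}$ has square zero. It is the direct sum, over $i$, of the components of $R$ having degree $1$ in the $i$th nilpotent block and degree $0$ in all other non-scroll blocks. If we replace the $i$th nilpotent block by a scroll block of the same length, this component becomes $K_{m_i}(-1)$, by Lemma \ref{lem_GB}. Setting the two end variables equal to zero gives $M(m_i)(-1)$.
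\end{proof}

The following monomial order starts from the middle of each nilpotent block.

\begin{prop}\label{prop_GB}
The ideal $I_2(X)$ has a Gr\"obner basis in degrees at most $\delta+1$, where $\delta=\lceil\kappa/2\rceil$.
\end{prop}

\begin{proof}
Put $\sigma_i=\lfloor m_i/2\rfloor$. Extend the order of Lemma \ref{lem_GB} so that the $x_{i,r}$ are smaller than all other variables, and $x_{i,r}<x_{i,r'}$ whenever $|r-\sigma_i|<|r'-\sigma_i|$. We use the degree revlex order.

It suffices to show that the monomials divisible by no leading term of degree at most $\delta+1$ are linearly independent in $R$. By Lemmas \ref{lem_GB} and \ref{lem_idealization}, we need only treat those of the form $x_{i,r}g$, where $g$ is a standard monomial of $B$. Fix $i$ and the multidegree $\alpha$ of $g$. Write $g=v^h\tau^\alpha$ and $h'=\alpha\cdot\bn-h$. Then $x_{i,r}g=v^{r+h}\tau^\alpha$ in $M(m_i)$. This element vanishes exactly when $h\ge m_i-r$ or $h'\ge r$.

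If $r>\sigma_i$ and $l<n_j$, the minor $x_{i,r}y_{j,l}-x_{i,r-1}y_{j,l+1}$ has leading term $x_{i,r}y_{j,l}$. So in this case all factors of $g$ are final, and $h'=0$. Similarly $r<\sigma_i$ implies $h=0$. Consequently $r+h$ determines $r$ and $g$, and it remains to prove that $x_{i,r}g\ne0$.

Suppose that $h\ge m_i-r$. Then $h>0$, so $r\ge\sigma_i$ and
\[
m_i-r\le\lceil m_i/2\rceil\le\delta n.
\]
Let $g'$ be the product of the $\delta$ largest factors of $g$, or $g'=g$ if there are fewer. By \eqref{eq_standard}, either $g'$ is a product of $\delta$ final variables, or all factors of $g/g'$ are initial. In both cases the exponent of $v$ in $g'$ is at least $m_i-r$. Hence $x_{i,r}g'$ is a monomial of $I_2(X)$ of degree at most $\delta+1$, a contradiction. The case $h'\ge r$ is symmetric: then $r\le\sigma_i\le\delta n$, and we use the $\delta$ smallest factors.
\end{proof}

\begin{rem}\label{rem_Hilbert}
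Let $p_1\ge p_2\ge\cdots$ and $p'_1\ge p'_2\ge\cdots$ be the lengths of the companion blocks and of the infinite blocks, padded with zeros. Lemmas \ref{lem_GB} and \ref{lem_idealization} give Chun's formula \cite{Ch} over any field, in the form
\[
H_R(s)=\sum_{\alpha\in\N^d}\Bigl(1+\alpha\cdot\bn+s\sum_{i=1}^c\max\{0,m_i-1-\alpha\cdot\bn\}\Bigr)s^{|\alpha|}
+\sum_{l\ge1}\frac{(p_l+p'_l)\,s}{(1-s)^{d+l}}.
\]
\end{rem}

\section{The Poincar\'e series}\label{sect_Poincare}

For $1\le j\le d$, let $K^{(j)}_a$ be the analogue of $K_a$ for the first $j$ scroll blocks. It is a $B$-module on which the remaining blocks act by zero. For $\beta=(j_1\ge\dots\ge j_q)$ in $\Bc(\mu)$, the Hilbert series of $K^{(j_q)}_{a_\beta}$ is $H_\beta$.

\begin{lem}\label{lem_positive}
For $a\ge0$, the module $K_a^{(j)}$ has a linear resolution over $B$.
\end{lem}

\begin{proof}
The ring of any collection of scroll blocks is Koszul. Let $B'\to B''$ be a retraction which deletes some scroll blocks. By Lemma \ref{lem_known}(i), $P^{B'}_{B''}=P^{B'}_k/P^{B''}_k$ is a series in $st$. Hence a module with a linear resolution over $B''$ also has one over $B'$. So we may assume that $j=d$ and $a\ge1$.

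Let $B'$ be obtained from $B$ by adding a scroll block of length $a$. The kernel of $B'\to B$ has a linear multigraded resolution over $B'$, all of whose basis elements have positive degree in the new block. The component of this resolution of degree $1$ in the new block is a linear $B$-free resolution of $K_a(-1)$.
\end{proof}

The filtration in the next proof is essentially that of Kustin, Polini and Ulrich \cite[Section 3]{KPU}, who used it to resolve $K_{-\mu}$ over the polynomial ring. We reorder its factors so that the resulting resolution over $B$ is minimal.

\begin{lem}\label{lem_negative}
For $\mu\ge1$,
\[
H_{K_{-\mu}}(s)=\sum_{\beta\in\Bc(\mu)}s^{|\beta|}H_\beta(s),\qquad
P^B_{K_{-\mu}}=P^B_k\sum_{\beta\in\Bc(\mu)}s^{|\beta|}H_\beta(-st).
\]
\end{lem}

\begin{proof}
Order $\Bc(\mu)$ by declaring $\beta\prec\beta'$ if $|\beta|<|\beta'|$, or if $|\beta|=|\beta'|$ and $\beta$ is lexicographically larger. Regard $\alpha\in\N^d$ as a weakly decreasing sequence containing $j$ exactly $\alpha_j$ times. If $\alpha\cdot\bn\ge\mu$, exactly one initial segment $\beta(\alpha)=(j_1\ge\dots\ge j_q)$ of this sequence lies in $\Bc(\mu)$.

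Let $\alpha'$ be obtained by inserting an index $j$ into $\alpha$. No term of the sequence decreases, and $n_1\le\dots\le n_d$. Hence $\beta(\alpha')\preceq\beta(\alpha)$, with equality exactly when $j\le j_q$. Therefore the components with $\beta(\alpha)\preceq\beta$ form a submodule of $K_{-\mu}$. The factor of this filtration indexed by $\beta$ is $K^{(j_q)}_{a_\beta}(-q)$. This gives the first formula.

By Lemma \ref{lem_positive}, $\Tor^B_i(-,k)$ of this factor is concentrated in degree $i+q$. Since $q$ does not decrease along the filtration, all connecting maps vanish for degree reasons. Now apply \eqref{eq_linear}.
\end{proof}

Call a term $s^jt^i$ {\em diagonal} if $j=i$.

\begin{prop}\label{prop_M}
The non-diagonal part of $P^B_{M(\mu)}$ is
\begin{equation}\label{eq_offdiag}
t^2P^B_k\sum_{\beta\in\Bc(\mu),\,|\beta|\ge3}s^{|\beta|}H_\beta(-st).
\end{equation}
Moreover,
\begin{equation}\label{eq_PM}
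\frac{P^B_{M(\mu)}}{P^B_k}=H_{M(\mu)}(-st)+\sum_{\beta\in\Bc(\mu),\,|\beta|\ge3}s^{|\beta|}\bigl(t^2-(-t)^{|\beta|}\bigr)H_\beta(-st).
\end{equation}
\end{prop}

\begin{proof}
Let $W=B+v^\mu B$. Since $K_{-\mu}$ lives in positive degrees, \eqref{eq_four} gives $P^B_W=2+tP^B_{K_{-\mu}}$. Consider the map
\[
\Tor^B_i(W,k)_j\to\Tor^B_i(K_\mu,k)_j.
\]
It is zero for $j>i$, because $K_\mu$ has a linear resolution. It is injective for $j=i$, because $\Tor^B_{i+1}(M(\mu),k)_i=0$. So $P^B_{M(\mu)}$ is obtained from $P^B_{K_\mu}$ by subtracting the diagonal part of $P^B_W$ and adding $t$ times its non-diagonal part. By Lemma \ref{lem_negative},
\[
\frac{P^B_{M(\mu)}}{P^B_k}=H_{K_\mu}-2H_B-st\sum_{|\beta|=1}H_\beta+t^2\sum_{|\beta|\ge2}s^{|\beta|}H_\beta,
\]
where all series $H$ are evaluated at $-st$. This proves \eqref{eq_offdiag}. On the other hand, \eqref{eq_four} gives
\[
H_{M(\mu)}=H_{K_\mu}-2H_B+\sum_\beta(-st)^{|\beta|}H_\beta
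\]
at the same argument. Subtracting yields \eqref{eq_PM}, since the terms with $|\beta|\le2$ cancel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf For (i)}: By Lemma \ref{lem_known}(i) we have $P^A_M/P^A_k=P^B_M/P^B_k$. Since $A$ is Koszul, Lemmas \ref{lem_idealization} and \ref{lem_known}(ii) give
\[
\frac1{P^R_k}=H_A(-st)-st\sum_{i=1}^c\frac{P^B_{M(m_i)}}{P^B_k}.
\]
Insert \eqref{eq_PM}, and use $H_R(s)=H_A(s)+s\sum_iH_{M(m_i)}(s)$.

{\bf For (ii)}: If $\kappa=2$, the double sum in (i) is empty. Then $R$ is Koszul and not regular, so $t^R_i(k)=i$. Let $\kappa\ge3$. We have
\[
P^R_k=P^A_k\sum_{r\ge0}(tP^A_M)^r,\qquad tP^A_M=st\,P^A_B\sum_iP^B_{M(m_i)}.
\]
All these series have non-negative coefficients, and $P^A_k$, $P^A_B$ are diagonal with constant term $1$. Every $\beta\in\Bc(m_i)$ has $|\beta|\le\kappa$, with equality for $(1,\dots,1)\in\Bc(m)$. By \eqref{eq_offdiag}, every non-diagonal term $s^jt^i$ of $tP^A_M$ has $i\ge3$ and $j-i\le\kappa-2$. Furthermore, both $st$ and $s^{\kappa+1}t^3$ occur in $tP^A_M$. The formula follows.

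{\bf For (iii)}: Proposition \ref{prop_GB} gives the upper bound. Conversely, suppose that there is a Gr\"obner basis in degrees at most $\delta+1$. By (ii) and Lemma \ref{lem_known}(iii), $\kappa+1=t^R_3(k)\le2\delta+1$. Hence $\delta\ge\lceil\kappa/2\rceil$.
\end{proof}

\begin{ex}
Let $X$ consist of a nilpotent block of length $3$ and a scroll block of length $1$. Then $\Bc(3)=\{(1,1,1)\}$, $H_\beta=(1-s)^{-2}$ and $H_R=(1-s)^{-2}+2s+s^2$. Theorem \ref{main} gives
\[
P^R_k=\frac{(1+st)^2}{1-2st-3s^2t^2-s^4t^3}.
\]
\end{ex}

\section{Applications to absolutely Koszul algebras}\label{sect_application}

\subsection{A criterion}
The link between linearity defect and coherence of the Koszul dual is known; see \cite{Ya}, \cite{Ge}, \cite{IMT} and \cite{Bo}. The rank count in part (i) below adapts an idea used for group algebras by Jaikin-Zapirain and Linton \cite{JL}.

\begin{lem}\label{lem_criterion}
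Let $R$ be any commutative Koszul algebra and $E=R^!$.
\begin{enumerate}
\item Assume that $\reg R\le2$. Let $D$ be a non-negatively graded right $E$-module such that $\dim_kD_j$ is finite for all $j$ and equal to a positive constant for $j\gg0$. If $\Tor^E_2(D,k)=0$, then $R$ is absolutely Koszul.
\item If some finitely presented graded $E$-module $V$ has $\dim_k\Tor^E_2(k,V)=\infty$, then $R$ is not absolutely Koszul.
\end{enumerate}
\end{lem}

\begin{proof}
{\bf For (i)}: Let $\Lambda=(\Sym R_1)^!$, an exterior algebra, and let $U$ be the Hopf kernel of the surjection $E\to\Lambda$. Then $E$ is free of finite rank over $U$ on both sides, and $k\otimes_UE=\Lambda$ \cite{MM}. By (K2), $\Tor^U_3(k,k)=\Tor^E_3(\Lambda,k)=0$. So $U$ has global dimension at most $2$. The module $D$ has a free resolution of length at most $1$ over $E$, hence also over $U$.

Let $Z$ be the kernel of a graded map $\gamma\colon Y_1\to Y_0$ of finitely generated free left $U$-modules. Then $Z$ is free. The kernel of $D\otimes_UZ\to D\otimes_UY_1$ is $\Tor^U_2(D,\operatorname{coker}\gamma)=0$. Comparing dimensions in large degrees gives $\rank Z\le\rank Y_1$. Thus $U$ is graded left coherent: its finitely presented graded modules are closed under kernels, cokernels and extensions.

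Let $L$ be a finitely generated graded $R$-module and $V=\Ext_R(L,k)$. By Lemma \ref{lem_known}(iv), $L$ has a finite filtration by truncations whose factors have linear resolutions. By (K3), the Ext modules of these factors are finitely presented over $E$, hence over $U$. The long exact sequences show that $V$ is finitely presented over $U$. So $\Tor^U(k,V)$ is finite dimensional. Finite dimensional $\Lambda$-modules have finite regularity. Therefore the spectral sequence
\[
\Tor^\Lambda_p\bigl(k,\Tor^U_q(k,V)\bigr)\Longrightarrow\Tor^E_{p+q}(k,V)
\]
gives $\reg_EV<\infty$. By (K4), $\ld_RL<\infty$.

{\bf For (ii)}: The space $\Tor^E_i(k,V/V_{\ge j})$ is finite dimensional and lives in degrees less than $i+j$. Hence for $j\gg0$ the module $V_{\ge j}$ has a finite linear presentation, and its $\Tor_2$ is still infinite dimensional. By (K3), a shift of it is a direct summand of some $\Ext_R(L,k)$. Then $\ld_RL=\infty$ by (K4).
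\end{proof}

\subsection{A subalgebra of the Koszul dual}
From now on we assume the hypotheses of Theorem \ref{main_abs} and put $E=R^!$. Let $C$ be the ring of the first scroll block, with variables $y_r=v^r\tau$ for $0\le r\le n$. Henceforth $K_a$, $M(\mu)$ and $M$ denote the modules of Section \ref{sect_GB} formed with $C$ in place of $B$. The ring $R'=C\ltimes M$ is a retract of $R$, so $E'=(R')^!$ is a Hopf subalgebra of $E$.

For $0\le a<n$, the module $K_a/(y_0,y_n)K_a$ has the basis
\begin{equation}\label{eq_Kbar}
v^p\quad(0\le p\le a),\qquad v^h\tau\quad(a<h<n).
\end{equation}
Comparing Hilbert series shows that $K_a$ is free over $k[y_0,y_n]$. In particular $\reg K_a\le1$.

Let $I=\{i:m_i>n\}$. For $i\in I$, put
\[
a_i=2n-m_i,\qquad\epsilon_i=\max\{0,n-2-2a_i\}.
\]
Then $0\le a_i<n$, $K_{-m_i}=K_{a_i}(-2)$ and $\epsilon=\sum_{i\in I}\epsilon_i$.

\begin{lem}\label{lem_G}
There is a Hopf subalgebra $G\subseteq E'$ with $k\otimes_GE'=k[y_0,y_n]^!$ and the following presentation. The generators are $\eta_1,\dots,\eta_{n-1}$ of degree $1$, elements $\xi_{i,p}$ of degree $3$ for $i\in I$ and $0\le p\le a_i$, and finitely many further elements $\zeta$. The relations are
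\[
\rho_{i,h}=\sum_{p=0}^{a_i}[\eta_{h-p},\xi_{i,p}]\qquad(i\in I,\ a_i<h<n).
\]
Each generator is a linear combination of iterated commutators of elements of degree $1$.
\end{lem}

\begin{proof}
{\bf Step 1}: The algebra $C^!$ has generators $\eta_0,\dots,\eta_n$ and relations
\[
\sum_{r+r'=h}\eta_r\eta_{r'}=0\qquad(0\le h\le2n).
\]
Let $F$ be the subalgebra generated by $\eta_1,\dots,\eta_{n-1}$. The relations show that $1,\eta_0,\eta_n,\eta_0\eta_n$ generate $C^!$ as an $F$-module, on either side. The Hilbert series of $C^!$ is $(1+s)^2/(1-(n-1)s)$. Hence $F$ is a free algebra, $C^!$ is a free $F$-module, and $k\otimes_FC^!=k[y_0,y_n]^!$. Moreover $F=\bar C^!$, where $\bar C=C/(y_0,y_n)$.

{\bf Step 2}: We describe $\Ext_C(M(\mu),k)$ as an $F$-module, for $\mu=m_i$. If $\mu\le n$, then $M(\mu)$ is a direct sum of copies of $k$, and its Ext module is free.

Let $\mu>n$ and $a=2n-\mu$. Split \eqref{eq_four} at $W=C+v^\mu C$. For $j\ge1$, the space $\Ext^j_C(W,k)=\Ext^{j-1}_C(K_a(-2),k)$ is off the diagonal, so the map to it from $\Ext^j_C(K_\mu,k)$ is zero. For $j=0$ that map is onto. We obtain an exact sequence of $C^!$-modules
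\begin{equation}\label{eq_Ext}
0\to\Ext^{\bullet-2}_C(K_a,k)\to\Ext^\bullet_C(M(\mu),k)\to\Ext^\bullet_C(K_\mu,k).
\end{equation}
Now $K_\mu(-1)=(K_{\mu-n})_{\ge1}$, and $K_{\mu-n}$ has a linear resolution. So the connecting map embeds $\Ext_C(K_\mu,k)$ in the Ext module of $K_{\mu-n}/(K_{\mu-n})_{\ge1}$, which is free. Graded submodules of free $F$-modules are free. Therefore the middle term of \eqref{eq_Ext} is, over $F$, the direct sum of the first term and a free module.

The sequence $y_0,y_n$ is regular on $C$ and on $K_a$. Hence $\Ext_C(K_a,k)=\Ext_{\bar C}(\bar K_a,k)$ as $F$-modules, where $\bar K_a=K_a\otimes_C\bar C$. Since $\bar C_2=0$, the module $\bar K_a$ has a linear resolution. By \eqref{eq_Kbar} and (K3), its Ext module has generators $\xi_0,\dots,\xi_a$ and relations $\sum_p\eta_{h-p}\xi_p=0$ for $a<h<n$.

{\bf Step 3}: Let $N=\Ext^{\bullet-1}_C(M,k)$. By Proposition \ref{prop_M}, $M$ has a linear resolution. So $N$ is the quadratic dual of $M$, generated in degree $1$, and it is finitely generated over $F$. The quadratic relations of $E'$ are those of $C^!$, together with those of $N$ in which each product $\eta\cdot\nu$ is replaced by $[\eta,\nu]$. This says that $E'$ is the smash product $T(N)\#C^!$, the familiar form of the Ext algebra of an idealization. Here $T(N)$ is the tensor algebra on the vector space $N$, the underlying space of $E'$ is $T(N)\otimes C^!$, and $[\eta,\nu]=\eta\cdot\nu$ for $\eta\in C^!_1$ and $\nu\in N$.

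Put $G=T(N)\#F$. Then $k\otimes_GE'=k\otimes_FC^!$. A presentation of $G$ is obtained from a presentation of the $F$-module $N$ by replacing products with commutators. So Step 2 gives the stated one. Elements of $N$ are combinations of iterated commutators of elements of degree $1$. They are thus primitive, and $G$ is a Hopf subalgebra.
\end{proof}

Let $G'\subseteq G$ be the Hopf subalgebra generated by the $\eta_r$ and by the $\xi_{i,p}$ with $\epsilon_i>0$. It is a retract of $G$, defined by the $\rho_{i,h}$ with $\epsilon_i>0$.

Order words by length and then lexicographically, with $\eta_{n-1}>\dots>\eta_1$ larger than all other generators. The leading words $\eta_h\xi_{i,0}$ of the relations are distinct and have no overlaps. By Anick's resolution \cite{An}, $k$ has the free resolution
\begin{equation}\label{eq_Anick}
0\to G\otimes\Rel\to G\otimes\Gen\to G\to k\to0,
\end{equation}
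where $\Gen$ and $\Rel$ are the spans of the generators and of the relations, and
\[
1\otimes\rho_{i,h}\longmapsto\sum_p(\eta_{h-p}\otimes\xi_{i,p}+\xi_{i,p}\otimes\eta_{h-p}).
\]
The same holds for $G'$.

\begin{lem}\label{lem_test}
\begin{enumerate}
\item If $\epsilon\le n-2$, there is a graded right $G$-module $D'=\bigoplus_{j\ge0}D'_j$ with $\dim_kD'_j=2$ for all $j\ge0$ and $\Tor^G_2(D',k)=0$.
\item If $\epsilon>n-2$, there is a finitely presented graded right $G'$-module $D'$ with $\dim_k\Tor^{G'}_2(D',k)=\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w$ be a variable, $v=w^2$ and $\Sigma=k\oplus kw$, so that $k[w]=\Sigma\otimes k[v]$. Write multiplication by $w^\ell$ as $\sum_r\theta^\ell_r\otimes v^r$ with $\theta^\ell_r\in\End\Sigma$. Then $\theta^\ell_r=0$ unless $\lfloor\ell/2\rfloor\le r\le\lceil\ell/2\rceil$.

Choose integers $0\le\ell_i\le2a_i$ for $i\in I$. On $D'=\bigoplus_{j\ge0}\Sigma^*e_j$, with $\deg e_j=j$, put
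\[
\lambda e_j\cdot\eta_r=(\lambda\circ\theta^n_r)e_{j+1},\qquad
\lambda e_j\cdot\xi_{i,p}=(-1)^j(\lambda\circ\theta^{\ell_i}_p)e_{j+3},
\]
and let the $\zeta$ act by zero. The relations $\rho_{i,h}$ hold because multiplication by $w^n$ commutes with multiplication by $w^{\ell_i}$.

Tensor \eqref{eq_Anick} with $D'$, and let $\langle b,b'\rangle$ denote the span of $w^b,\dots,w^{b'}$. In degree $j+4$, where $j\ge0$, the transpose of $D'\otimes\Rel\to D'\otimes\Gen$ vanishes on the summands belonging to the $\zeta$. On the remaining summands it is
\begin{gather*}
\Phi\colon\langle2,2n-1\rangle\oplus\bigoplus_i\langle0,2a_i+1\rangle\longrightarrow\bigoplus_i\langle2a_i+2,2n-1\rangle,\\
\bigl(\varphi,(\psi_i)_i\bigr)\longmapsto\bigl(w^n\psi_i+(-1)^jw^{\ell_i}\varphi\bigr)_i,
\end{gather*}
where monomials outside the indicated ranges are discarded. Here the coefficient of $v^r$ in $\varphi$ belongs to $\eta_r$, that of $v^p$ in $\psi_i$ belongs to $\xi_{i,p}$, and that of $v^h$ in the $i$th target belongs to $\rho_{i,h}$.

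The elements $w^n\psi_i$ span $\langle n,n+2a_i+1\rangle$. If $\epsilon_i=0$, they fill the $i$th target. If $\epsilon_i>0$, the $i$th summand of the source maps injectively, and its cokernel has the basis
\[
w^h,\ w^{n+h}\qquad(2a_i+2\le h\le n-1).
\]
In the latter case, let $J_i$ be the set of integers $r$ with $2a_i+2-\ell_i\le r\le n-1-\ell_i$. For $r\in J_i$, multiplication by $w^{\ell_i}$ sends $w^r$ and $w^{n+r}$ to basis elements of this cokernel, and each basis element arises exactly once. All other monomials of $\langle2,2n-1\rangle$ go to zero in the cokernel, because $0\le\ell_i\le2a_i$. As $\ell_i$ varies, $J_i$ runs through all intervals with $\epsilon_i$ elements in $\{2,\dots,n-1\}$.

{\bf Case 1}: $\epsilon\le n-2$. Choose the $J_i$ pairwise disjoint. Then $\Phi$ is surjective for all $j\ge0$, so $\Tor^G_2(D',k)=0$.

{\bf Case 2}: $\epsilon>n-2$. Choose the $J_i$ so that they cover $\{2,\dots,n-1\}$, and restrict to $G'$. Only the indices with $\epsilon_i>0$ remain, and there are no $\zeta$. The kernel of $\Phi$ projects isomorphically onto $\langle n,n+1\rangle$, so it has dimension $2$. The transpose of $D'\otimes\Gen\to D'$ is injective in degree $j+4$, since its first component is multiplication by $w^n$ on $\Sigma$. So its image is $\ker\Phi$. Thus $\Tor_0^{G'}(D',k)$ and $\Tor_1^{G'}(D',k)$ vanish in degrees at least $4$, and $D'$ is finitely presented. In each of those degrees, $\Tor_2^{G'}(D',k)$ has dimension $2\epsilon-2(n-2)>0$.
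\end{proof}

\subsection{The necessary conditions}
\begin{proof}[Proof of {\rm(i)} and {\rm(ii)} in Theorem \ref{main_abs}]
{\bf For (i)}: Let $Q\to R$ be a Golod map from a complete intersection. By (K5), $Q$ is defined by quadrics and $\reg_QR\le1$. By (K2), $\Tor^E_2(Q^!,k)=0$. So $Q^!$ has projective dimension at most $1$ over $E$, and by (K1) also over $G$. Thus $Q^!\otimes\Rel\to Q^!\otimes\Gen$ is injective.

In the Koszul dual of a complete intersection of quadrics, commutators of elements of degree $1$ are central. Hence the $\xi_{i,p}$ map to zero in $Q^!$. For each $i\in I$ we get an injection
\[
\bigoplus_{a_i<h<n}Q^!\otimes\rho_{i,h}\longrightarrow\bigoplus_{0\le p\le a_i}Q^!\otimes\xi_{i,p}.
\]
The Hilbert series $1/H_Q(-s)$ of $Q^!$ converges for $0<s<1$. It follows that $(n-1-a_i)s^4\le(a_i+1)s^3$ on this interval. Letting $s\to1$ gives $\epsilon_i=0$.

{\bf For (ii)}: Suppose that $\epsilon>n-2$, and take $D'$ as in Lemma \ref{lem_test}(ii). Since $E$ is free over $G'$, the module $D'\otimes_{G'}E$ is finitely presented and has infinite dimensional $\Tor_2$. As $E\cong E^{\mathrm{op}}$, Lemma \ref{lem_criterion}(ii) shows that $R$ is not absolutely Koszul.
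\end{proof}

\subsection{The sufficient conditions}
\begin{proof}[Proof of the converses in Theorem \ref{main_abs}]
Now $d=1$, so $B=C$. Let $\bf z$ be the set of variables of the regular blocks and $\zz=({\bf z})R$. Then $R/\zz=R'$ and $A/\zz=C$.

We first note that $\reg\zz\le1$. By Lemma \ref{lem_GB}, $\zz$ has a filtration with one factor for each regular block. For a companion block $b$, the factor consists of the multidegrees whose last block is $b$. It is free over the polynomial ring in the initial variables of the blocks up to $b$, with the variables of $b$ as a basis. Infinite blocks are symmetric. Thus $\reg\zz\le1$, and $\reg A\le1$. The module $M$ lives in degrees $1$ and $2$, so $\reg R\le2$.

{\bf For (i)}: Assume that $\epsilon=0$. Let $l=\lfloor n/2\rfloor$ and $Q=S/(y_l^2-y_0y_{2l})$. By (K5), it suffices to prove that $\reg_QR\le1$. By Lemma \ref{lem_known}(iv), $\reg_QA\le1$. So we have to show that $\reg_QM(m_i)\le0$. This is clear for $i\notin I$.

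Let $i\in I$ and $a=a_i$. Up to a shift, $K_{m_i}$ is a truncation in positive degree of a module $K_{a'}$ with $0\le a'<n$. Hence $\reg_QK_{m_i}\le\reg K_{m_i}=0$. Since $\reg_QC\le1$, the sequence \eqref{eq_four} reduces us to proving $\reg_QK_a=0$.

The sequence $y_0,y_n$ is regular on $Q$ and on $K_a$, so we may pass to $\bar K_a$ over $Q/(y_0,y_n)$. This ring is a polynomial extension of $k[y_l]/(y_l^2)$. The inequality $2a+2\ge n$ gives $l\le a+1$ and $l+a\ge n-1$. So by \eqref{eq_Kbar}, $\bar K_a$ is generated in degree $0$ over $k[y_l]/(y_l^2)$, and therefore has a linear resolution over that ring. Adjoining a variable $y$ does not increase the regularity of a module $L$ which is finite over the smaller ring, by the exact sequence $0\to L[y](-1)\to L[y]\to L\to0$. This proves that $\reg_QK_a=0$.

{\bf For (ii)}: Assume that $\epsilon\le n-2$, and take $D'$ as in Lemma \ref{lem_test}(i). Put
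\[
D=(D'\otimes_GE')\otimes k[{\bf z}]^!.
\]
This is a right module over $R'[{\bf z}]^!$. It becomes an $E$-module through the map dual to $R'[{\bf z}]\to R$. Since $E'$ is free of rank $4$ over $G$, the Hilbert function of $D$ is eventually a positive constant. By Lemma \ref{lem_criterion}(i), it remains to show that $D\otimes R^*$ is exact at $D\otimes R_2^*$. We use the exact sequence of complexes
\[
0\to D\otimes(R')^*\to D\otimes R^*\to D\otimes\zz^*\to0.
\]
The variables $\bf z$ act by zero on $R'$. So the first complex is a direct sum of shifted copies of the complex computing
\[
\Tor^{E'}(D'\otimes_GE',k)=\Tor^G(D',k).
\]
It is therefore exact in position $2$.

Let $S'=k[y_0,y_n,{\bf z}]$. The filtration of $D'$ by degree induces a filtration of $D$, finite in each degree, whose factors are sums of shifts of $(S')^!$. The ideal $\zz$ is finite over $S'$ and has regularity at most $1$. By (K2), $(S')^!\otimes\zz^*$ is exact in position $2$. Hence so is $D\otimes\zz^*$, and the proof is complete.
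\end{proof}

\begin{ex}
Let $R$ be the determinantal ring of
\[
\left(\begin{array}{cccccc|ccc}
0&x_1&x_2&x_3&x_4&x_5&y_0&y_1&y_2\\
x_1&x_2&x_3&x_4&x_5&0&y_1&y_2&y_3
\end{array}\right).
\]
Here $\epsilon=1=n-2$. So $R$ is G-quadratic and absolutely Koszul, but it does not have the Backelin-Roos property over any extension of $k$. More generally, a Koszul ring given by one nilpotent block and one scroll block of length $n\ge2$ is always absolutely Koszul, and it has the Backelin-Roos property exactly when $2m\le3n+2$.
\end{ex}

\begin{rem}\label{rem_open}
The converse of Theorem \ref{main_abs}(i) fails for several scroll blocks. For one nilpotent block of length $4$ and four scroll blocks of length $2$, we have $\epsilon=0$ and $H_R(-1)=13/16>0$. By \cite[Corollary 3.13]{CINR}, a Koszul algebra with the Backelin-Roos property which is not a complete intersection has $H_R(-1)\le0$. We have not determined the exact conditions for either property when $d\ge2$.
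\end{rem}

\end{document}
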